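# A short proof that pseudorandom graphs are rigid in linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich, Lew and Michaeli proved that every $(n,r,\lambda)$-graph with $\lambda\le c_1r$ is $\lfloor c_2r\rfloor$-rigid, with $c_1=10^{-21}$ and $c_2=10^{-6}$. We give a short, self-contained proof of this theorem and of its version for jumbled graphs, with $c_1=c_2=10^{-4}$. The recent rigidity theorems behind the original proof are replaced by one elementary count of parameters.

## 1. Introduction

A graph is *$d$-rigid* if its generic frameworks in $\mathbb R^d$ are rigid; every graph is $0$-rigid. An *$(n,r,\lambda)$-graph* is an $r$-regular graph on $n$ vertices whose adjacency eigenvalues, other than the largest, have absolute value at most $\lambda$. For $0<p<1$ and $\beta>0$, a graph $G=(V,E)$ is *$(p,\beta)$-jumbled* if
$$
\bigl|e(A,B)-p|A||B|\bigr|\le\beta\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq V, \tag{1}
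$$
where $e(A,B)$ counts the adjacent pairs in $A\times B$.

**Theorem A.** *Every $(n,r,\lambda)$-graph with $\lambda\le10^{-4}r$ is $\lfloor10^{-4}r\rfloor$-rigid.*

**Theorem B.** *Every $n$-vertex $(p,\beta)$-jumbled graph with $\beta\le10^{-4}np$ has a $\lfloor10^{-4}np\rfloor$-rigid induced subgraph on at least $\bigl(1-2(\beta/(np))^2\bigr)n$ vertices.*

### Previous results

Krivelevich, Lew and Michaeli first showed that an $(n,r,\lambda)$-graph is $d$-rigid if $r\ge\max\{9d\lambda,Cd\log d\}$, for an absolute constant $C$ [6]. They then proved Theorems A and B with $10^{-21}$ in the hypothesis and $10^{-6}$ in the conclusion [8, Theorems 1.4 and 1.6]. The linear dependence on the degree is optimal.

To my knowledge, theirs is the only previous proof. It takes a random partition, cleans the associated reduced graph, and applies the partition theorem [7, Theorem 1.5]. That theorem needs a second cleaning argument and two substantial results:

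- the generalised rigid-partition theorem [7, Theorem 1.6];
- the theorem of Jordán, Liu and Villányi that an $h$-vertex graph with minimum degree at least $h/2+d-1$ is $d$-rigid [5, Theorem 1.2]. Its proof uses coning, vertex splitting and a comparison of rigidity matroids in different dimensions.

### What is new

We use none of these theorems. The main new ingredient is Lemma 1: a coloured graph is rigid if every vertex reaches somewhat more than half of the graph along two-coloured paths. The reason is that a non-trivial motion would let us describe generic points with too few parameters.

Lemma 1 makes no assumption on a reduced graph. As a result, a single double count (Lemma 2) replaces both cleaning arguments. The random partition is handled by a short moment estimate (Lemma 3).

Several ideas are borrowed. The random partition, the vertex-by-vertex exposure in Lemma 3 and the final absorption follow [8]. Collapsing each colour class to a point comes from the rigid-partition method [9, 6, 7]. Deleting vertices while tracking large two-coloured components appears in [7]. Describing a sparse low-rank matrix through a sparse basis is an idea of Golovnev, Regev and Weinstein [3].

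### Standard facts

We quote only three textbook facts.

**(F1) Infinitesimal rigidity implies generic rigidity** [2]. Suppose that $H$ is not $d$-rigid. Let $x_v$, $v\in V(H)$, be points that affinely span $\mathbb R^d$; they need not be distinct. Then there are vectors $q_v\in\mathbb R^d$ such that $\langle x_u-x_v,q_u-q_v\rangle$ vanishes for all edges $uv$, but not for all pairs $u,v$.

Indeed, the rigidity matrix of $H$ has rank less than $d|V(H)|-\binom{d+1}2$ at generic points, and hence at $x$. That of the complete graph attains this rank at $x$.

**(F2) $0$-extension** [10]. Adding a vertex with at least $d$ neighbours to a $d$-rigid graph gives a $d$-rigid graph.

**(F3) Expander mixing lemma** [1; 4, Lemma 2.5]. An $(n,r,\lambda)$-graph satisfies (1) with $p=r/n$ and $\beta=\lambda$.

## 2. A criterion for rigidity

Let $d\ge1$, and colour the vertices of a graph $H$, not necessarily properly. Two vertices of different colours $i,j$ are *separated in $H$* if no path in $H$ whose colours alternate between $i$ and $j$ joins them. Vertices of the same colour are never separated.

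**Lemma 1.** *Suppose that $H$ has $h$ vertices and each colour is used at most $N$ times. If $H$ is not $d$-rigid, then some vertex is separated from at least $h/2-(d+1)N$ vertices.*

*Proof.* Put $D=d+1$, and let $\Delta$ be the largest number of vertices separated from one vertex. We may assume $h>2DN$, so at least $D$ colours occur.

*A sparse matrix.* For each colour $i$ choose $y_i\in\mathbb R^D$, so that all coordinates of all the $y_i$ are algebraically independent over $\mathbb Q$. Let $Y$ be the $h\times D$ matrix whose row $v$ is the vector of the colour of $v$. Write this row as $s_v(1,x_v)$, with $s_v\ne0$ and $x_v\in\mathbb R^d$. The point $x_v$ depends only on the colour of $v$. Since $Y$ has rank $D$, these points affinely span $\mathbb R^d$.

Take $q$ from (F1), and define the non-zero symmetric matrix $S$ by
$$
S_{uv}=s_us_v\langle x_u-x_v,\;q_u-q_v\rangle .
$$
If $u,v$ have the same colour, then $S_{uv}=0$. If an alternating path joins them, then each of its edges $ww'$ has $x_w-x_{w'}=\pm(x_u-x_v)$. So $\langle x_u-x_v,q_w\rangle$ is constant as $w$ runs along the path, and again $S_{uv}=0$. Thus every column of $S$ has at most $\Delta$ non-zero entries.

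*The column spaces of $S$ and $Y$ overlap.* Expanding the inner product gives
$$
S=YZ^{\mathsf T}+ZY^{\mathsf T},
$$
where row $v$ of $Z$ is $s_v(\langle x_v,q_v\rangle,-q_v)$. Let $I$ and $L$ be the column spaces of $S$ and $Y$. Put $\rho=\dim I$ and $k=\dim(I\cap L)\le D$.

If $w\in L^\perp$, then $Sw=YZ^{\mathsf T}w\in L$. Hence $S$ maps the space $(I\cap L)^\perp=\ker S+L^\perp$, of codimension $k$, into the space $I\cap L$, of dimension $k$. Therefore
$$
1\le\rho\le2k .
$$

*Counting parameters.* Choose $\rho$ columns of $S$ that form a basis of $I$. Extend them by $D-k$ columns of $Y$ to a basis of $I+L$. This basis has $\rho+D-k\le2D$ elements. So the other $k$ columns of $Y$ can be expressed in it using at most $2kD$ real coefficients in total.

Split $V(H)$ into $N$ sets, none containing a repeated colour. For each such set $T$, let $z(T)$ be the number of non-zero entries that the $\rho$ chosen columns of $S$ have in the rows $T$. The $D|T|$ entries of $Y$ in these rows are algebraically independent. They lie in the field generated over $\mathbb Q$ by

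- the $(D-k)|T|$ entries of the chosen columns of $Y$ in these rows,
- the $z(T)$ non-zero entries just counted, and
- the at most $2kD$ coefficients.

The transcendence degree of a field is at most its number of generators, so $k|T|\le z(T)+2kD$. Summing over the $N$ sets gives
$$
kh\le\rho\Delta+2kDN\le2k(\Delta+DN).
$$
Since $k\ge1$, we get $\Delta\ge h/2-DN$. ∎

For $N=1$, Lemma 1 says that minimum degree greater than $h/2+d$ implies $d$-rigidity. This recovers the theorem of [5] up to an additive constant.

## 3. Finding a large rigid subgraph

Two disjoint vertex sets are *$K$-joined* if there is an edge between every $K$-subset of the first and every $K$-subset of the second.

**Lemma 2.** *Let $V_1,\dots,V_m$ be disjoint vertex sets of size $N=20K$ in a graph $G$, where $m\ge12(d+1)$. If at least $99\%$ of the pairs $\{V_i,V_j\}$ are $K$-joined, then $G$ has a $d$-rigid induced subgraph on more than $mN/6$ vertices.*

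*Proof.* Suppose not. Put $M=mN$ and give the vertices of $V_i$ colour $i$. Every non-empty $W\subseteq\bigcup_i V_i$ contains a vertex that is separated in $G[W]$ from at least $|W|/2-M/12$ vertices. This is trivial if $|W|\le M/6$, and otherwise it follows from Lemma 1.

Remove such vertices one at a time, and list them in reverse order as $v_1,\dots,v_M$. For $s<t$, call the pair $\{v_s,v_t\}$ *bad* if it is separated in $G[\{v_1,\dots,v_t\}]$. The number of bad pairs is at least
$$
\sum_{t=1}^M\Bigl(\frac t2-\frac M{12}\Bigr)>\frac{M^2}6. \tag{2}
$$

We now bound the number of bad pairs between two $K$-joined sets $V_i,V_j$. Let $A$ consist of the first $3K$ vertices of $V_i$ in our list, and $B$ of the first $2K$ vertices of $V_j$.

The bipartite graph between $A$ and $B$ has a component $C$ with $|C\cap A|\ge K$. Otherwise some union $P$ of components has $K\le|P\cap A|<2K$. Then both $P$ and $(A\cup B)\setminus P$ contain $K$ vertices of $A$, and one of them contains $K$ vertices of $B$. No edge of the bipartite graph joins these two parts, which contradicts $K$-joinedness.

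It follows that fewer than $K$ vertices of $V_j$ have no neighbour in $C\cap A$. In particular $|C\cap B|\ge K$, so fewer than $K$ vertices of $V_i$ have no neighbour in $C\cap B$. Hence at least $16K$ vertices $u\in V_i\setminus A$ have a neighbour in $C\cap B$, and at least $17K$ vertices $v\in V_j\setminus B$ have a neighbour in $C\cap A$.

Any such $u$ and $v$ are joined by an alternating path through $C$. The later of the two comes after all of $A\cup B$, so $\{u,v\}$ is not bad. Thus at most $N^2-16\cdot17K^2=0.32N^2$ pairs between $V_i$ and $V_j$ are bad.

Each pair of sets that is not $K$-joined contributes at most $N^2$ bad pairs. The total number of bad pairs is therefore at most $(0.32+0.01)\binom m2N^2<M^2/6$, contradicting (2). ∎

## 4. Random sets are joined

**Lemma 3.** *Let $G$ be an $n$-vertex $(p,\beta)$-jumbled graph with $\beta\le10^{-4}np$. Let $K=\lceil19/p\rceil$ and $N=20K$, and suppose $N\le n/25$. Then a uniformly random pair of disjoint $N$-sets is $K$-joined with probability at least $0.99$.*

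*Proof.* Put $\varepsilon=1/4000$. Let $a_1,\dots,a_K,b_1,\dots,b_K$ be independent uniformly random vertices. Let $U_t$ be the set of vertices adjacent to none of $a_1,\dots,a_t$. Define $F_t=(|U_t|/n)^K$ if $|U_t|>\varepsilon n$, and $F_t=0$ otherwise. Thus $F_0=1$ and $F_{t+1}\le F_t$.

Suppose $|U_t|>\varepsilon n$, and let $X$ be the set of vertices with at most $p|U_t|/2$ neighbours in $U_t$. By (1),
$$
|X|\le\frac{4\beta^2}{p^2|U_t|}\le1.6\cdot10^{-4}\,n .
$$
If $a_{t+1}\notin X$, then $F_{t+1}\le(1-p/2)^KF_t\le e^{-9.5}F_t$. Hence
$$
\mathbb E[F_{t+1}\mid a_1,\dots,a_t]\le(1.6\cdot10^{-4}+e^{-9.5})F_t\le\varepsilon F_t .
$$
This also holds when $F_t=0$, so $\mathbb EF_K\le\varepsilon^K$. The probability that no $a_i$ is adjacent to any $b_j$ is therefore
$$
\mathbb E\bigl[(|U_K|/n)^K\bigr]\le\mathbb EF_K+\varepsilon^K\le2\varepsilon^K .
$$

As $2K\le n/250$, the $2K$ vertices are distinct with probability at least $0.996^{2K}\ge0.99^K$. Conditioning on this event, a uniformly random pair of disjoint $K$-sets has no edge between its two sets with probability at most $2\cdot3960^{-K}$.

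Finally, take a union bound over the $\binom NK^2\le(20e)^{2K}$ choices of one $K$-subset in each random $N$-set. Since $K\ge20$, the two $N$-sets fail to be $K$-joined with probability at most
$$
2\left(\frac{(20e)^2}{3960}\right)^K\le2\left(\frac34\right)^{20}<0.01. \qquad ∎
$$

## 5. Proof of the theorems

*Proof of Theorem B.* Let $G=(V,E)$ be the graph and put $d=\lfloor10^{-4}np\rfloor$. We may assume $d\ge1$. Set
$$
K=\lceil19/p\rceil,\qquad N=20K,\qquad m=\lfloor n/N\rfloor .
$$
Since $N\le400/p$, we have $m\ge25d\ge12(d+1)$, and in particular $N\le n/25$.

Choose $m$ disjoint $N$-sets uniformly at random. By Lemma 3 and linearity of expectation, some choice has at least $99\%$ of its pairs $K$-joined. Let $W$ be a largest set such that $G[W]$ is $d$-rigid. Lemma 2 gives $|W|>(n-N)/6>n/7$.

Put $U=V\setminus W$. By (F2), every vertex of $U$ has fewer than $d\le p|W|/10$ neighbours in $W$. So (1) gives $0.9\,p|U||W|\le\beta\sqrt{|U||W|}$, and hence
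$$
|U||W|\le\tfrac54(\beta/p)^2. \tag{3}
$$
Since $|W|>n/7$ and $\beta/p\le10^{-4}n$, this implies $|U|\le n/4$. Substituting $|W|\ge3n/4$ into (3) now gives $|U|\le2(\beta/(np))^2n$. ∎

*Proof of Theorem A.* We may assume $d=\lfloor10^{-4}r\rfloor\ge1$. By (F3), the preceding proof applies with $p=r/n$ and $\beta=10^{-4}r$. Take $W$ and $U$ as there. If $U\ne\varnothing$, then (1) and $|U|\le n/4$ give
$$
r|U|=e(U,W)+e(U,U)\le\bigl(d+p|U|+\beta\bigr)|U|\le\bigl(\tfrac14+2\cdot10^{-4}\bigr)r|U|,
$$
a contradiction. So $W=V$, and the graph is $d$-rigid. ∎

## References

1. N. Alon and F. R. K. Chung, *Explicit construction of linear sized tolerant networks*, Discrete Math. 72 (1988), 15–19.
2. L. Asimow and B. Roth, *The rigidity of graphs*, Trans. Amer. Math. Soc. 245 (1978), 279–289.
3. A. Golovnev, O. Regev and O. Weinstein, *The minrank of random graphs*, arXiv:1607.04842.
4. S. Hoory, N. Linial and A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006), 439–561.
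5. T. Jordán, X. Liu and S. Villányi, *Degree sum conditions for graph rigidity*, arXiv:2510.25689.
6. M. Krivelevich, A. Lew and P. Michaeli, *Rigid partitions: from high connectivity to random graphs*, arXiv:2311.14451.
7. M. Krivelevich, A. Lew and P. Michaeli, *Combinatorial sufficient conditions for graph rigidity and applications to random graphs*, arXiv:2602.23713.
8. M. Krivelevich, A. Lew and P. Michaeli, *Rigidity of expanders and pseudorandom graphs*, arXiv:2608.21058.
9. A. Lew, E. Nevo, Y. Peled and O. E. Raz, *Rigidity expander graphs*, Combinatorica 45 (2025).
10. T.-S. Tay and W. Whiteley, *Generating isostatic frameworks*, Structural Topology 11 (1985), 21–69.
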